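\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\newcommand{\TT}[1]{\mathbb T_{#1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{On the homotopy type of the space of tilings of a square by rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conant and Michaels proved that the tilings of a square by at most $n$ rectangles
form a space homotopy equivalent to a wedge of $(n-1)$-spheres. We give a short
proof that needs no discrete Morse theory and no incidence numbers. If horizontal
segments are cut wherever four tiles meet, then the tilings with exactly $n$ tiles
fall into cells that all have dimension $n-1$, and the theorem follows by induction.
Counting these cells gives the number of spheres for every $n$ as an alternating
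sum of semi-Baxter numbers.
\end{abstract}
\maketitle

\section{Introduction}

Write $\TT{n}$ for the set of tilings of the unit square by at most $n$ rectangles.
The \emph{skeleton} of a tiling is the union of the boundaries of its tiles, and the
distance between two tilings is the Hausdorff distance between their skeleta. Our aim
is a simple proof of the following result of Conant and Michaels \cite[Theorem 1]{cm}.

\begin{theorem}\label{thm:wedge}
For each $n\geq1$, the space $\TT{n}$ has the homotopy type of a wedge of a finite
number $k_n\geq 0$ of spheres of dimension $n-1$.
\end{theorem}

The only earlier proof we know is the one in \cite{cm}. It gives $\TT{n}$ a cell of
dimension $m-s-1$ for each combinatorial type of tiling with $m$ tiles and $s$
\emph{singular vertices}, or points where four tiles meet. After a study of
orientations and of the boundary operator, most of these cells are cancelled by two
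discrete vector fields, whose union has to be shown free of closed paths.

We use larger cells, chosen so that nothing has to be cancelled. At a singular vertex
we regard the vertical segment as passing through, and the horizontal one as two
pieces that can slide independently. Then every tiling with $n$ tiles, singular or
not, has exactly $n-1$ movable pieces, which we call walls. Sorting tilings by the
\emph{pattern} of their walls, we find that $\TT{n}$ is built from $\TT{n-1}$ by
attaching one $(n-1)$-cell for each pattern (Proposition~\ref{prop:cell}). Moreover
$\TT{n-1}$ contracts inside $\TT{n}$, by letting one extra tile grow until it fills
the square. These two facts give the theorem.

Both facts have antecedents in \cite{cm}. The first vector field there adds a tile on
the left, and the second resolves a singular vertex along a vertical wall, with the
number of vertical walls used to rule out closed paths. Wall coordinates appear in
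\cite{cm} and, for tilings without singular vertices, in the work of Eppstein,
Mumford, Speckmann and Verbeek \cite{emsv}, who describe the resulting convex
polytopes. For such tilings, having the same pattern lies between the weak and strong
equivalences surveyed in \cite{acff}. To see that moving the walls produces a tiling,
we replace the sawtooth paths of \cite{cm} by a cancellation of corners, in the spirit
of the corner-counting arguments collected by Wagon \cite{wagon}. The proof itself
quotes only textbook homotopy theory.

The same cells also determine $k_n$. Let $b_n$ be the $n$th \emph{semi-Baxter number}
of Bouvel, Guerrini, Rechnitzer and Rinaldi \cite{bgrr}. They show that $b_1=1$,
$b_2=2$, and for $n\geq3$,
$$(n+3)(n+4)\,b_n=(11n^2+11n-6)\,b_{n-1}+(n-2)(n-3)\,b_{n-2}.$$

\begin{theorem}\label{thm:count}
There are exactly $b_n$ patterns with $n$ tiles.
\end{theorem}

Under the usual translation of tilings into plane bipolar orientations, patterns become
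the $V$-transverse orientations that Fusy, Narmanli and Schaeffer counted in
\cite{fns}. So Theorem~\ref{thm:count} is in substance theirs. We give a direct proof
in Section~\ref{sec:count}, which is not needed for Theorem~\ref{thm:wedge}. The
following consequence appears to be new.

\begin{proposition}\label{prop:kn}
For all $n\geq 1$ we have $k_n=\sum_{m=2}^n(-1)^{n-m}b_m$.
\end{proposition}
\begin{proof}
Since $\TT{1}$ is a point, $k_1=0$. For $n\geq2$, the difference
$\chi(\TT{n})-\chi(\TT{n-1})$ equals $(-1)^{n-1}(k_n+k_{n-1})$ by
Theorem~\ref{thm:wedge}, and it equals $(-1)^{n-1}b_n$ by
Proposition~\ref{prop:cell} and Theorem~\ref{thm:count}. Hence $k_n+k_{n-1}=b_n$.
\end{proof}

The first values are
\begin{center}
\begin{tabular}{c|cccccccccc}
$n$&1&2&3&4&5&6&7&8&9&10\\
\hline
$b_n$&1&2&6&23&104&530&2958&17734&112657&750726\\
$k_n$&0&2&4&19&85&445&2513&15221&97436&653290
\end{tabular}
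\end{center}
They agree with \cite{cm}, where $k_n$ is computed for $n\leq28$ from a recursion that
counts all combinatorial types of tilings. That recursion is no longer needed to find
the homotopy type, and we do not revisit it here.

\section{The topology of $\TT{n}$}

Tiles are nondegenerate closed rectangles with horizontal and vertical sides and with
disjoint interiors. Away from the four corners of the square, a corner of a tile lies
either at a T-junction, which is a corner of exactly two tiles, or at a singular vertex.

A \emph{vertical wall} is a maximal vertical segment of the skeleton. The
\emph{horizontal walls} are the pieces obtained by cutting the maximal horizontal
segments at all singular vertices. The four sides of the square are the \emph{outer}
walls, and the others are \emph{inner}. Thus no two walls cross, and the following
properties hold for every tiling.

\begin{itemize}
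\item[(W1)] Each side of a tile lies in exactly one wall. The tiles with a side in a
wall $w$ form two rows, one on each side of $w$ (a single row if $w$ is outer). Each row
runs from one end of $w$ to the other, and consecutive tiles in it are separated by a wall.
\item[(W2)] Each end of an inner wall $w$ lies in the interior of a perpendicular wall
$u$; we say that $w$ \emph{ends on} $u$. The last tiles of the two rows along $w$ each
have a corner at this point and a side in $u$. We call these two corners \emph{mates}.
\item[(W3)] Every corner of a tile, except for the four at the corners of the square,
has exactly one mate. (At a singular vertex two horizontal walls end, and each mates two
of the four corners.)
\end{itemize}

If there are $n$ tiles, then $4n-4$ corners have mates, and each inner wall accounts for
four of them. So \emph{there are exactly $n-1$ inner walls}.

The \emph{pattern} of a tiling records, up to relabeling the tiles and the inner walls,
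\begin{itemize}
\item which wall contains the left, right, bottom and top side of each tile,
\item which walls each inner wall ends on, and
\item the left-to-right order of the vertical walls that end on each horizontal wall.
\end{itemize}
The last order has no ties, since two vertical walls with a common point are equal. No
order is recorded along vertical walls; see Figure~\ref{fig:patterns}. There are finitely
many patterns with $n$ tiles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.6]
\foreach \x/\name in {0/A,1.6/B,3.2/C}{
  \fill[brown,opacity=.3] (\x,0) rectangle (\x+1,1);
  \draw (\x,0) rectangle (\x+1,1);
  \node at (\x+.5,-.2) {(\name)};
}
\draw (0,.5)--(1,.5) (.35,0)--(.35,.5) (.65,.5)--(.65,1);
\draw (1.6,.5)--(2.6,.5) (2.1,0)--(2.1,1);
\draw (3.7,0)--(3.7,1) (3.2,.65)--(3.7,.65) (3.7,.35)--(4.2,.35);
\end{tikzpicture}
\caption{Each tiling has three inner walls, and (B) and (C) have the same pattern.
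When (A) degenerates to (B), two vertical walls merge.}\label{fig:patterns}
\end{figure}

\begin{proposition}\label{prop:cell}
For $n\geq2$, the space $\TT{n}$ is obtained from $\TT{n-1}$ by successively attaching
$(n-1)$-cells, one for each pattern with $n$ tiles.
\end{proposition}

\subsection{Moving the walls}

Fix a tiling $T$ with $n\geq 2$ tiles. A point $z\in\mathbb R^{n-1}$ assigns a position
$z_w$ to each inner wall $w$: an $x$-coordinate if $w$ is vertical, and a $y$-coordinate
if $w$ is horizontal. Outer walls keep their positions $0$ and $1$. For a tile $R$ with
left, right, bottom and top sides in the walls $l,r,b,t$, put
$$R(z)=[z_l,z_r]\times[z_b,z_t].$$
Let $P\subset\mathbb R^{n-1}$ be defined by the inequalities
\begin{itemize}
\item[(a)] $z_l<z_r$ and $z_b<z_t$, for every tile;
\item[(b)] $z_v<z_{v'}$, whenever $v$ and $v'$ are vertical walls that end on the same
horizontal wall and $v$ is to the left of $v'$ in $T$.
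\end{itemize}
The set $P$ is open and convex. It is nonempty, since it contains the positions of the
walls in $T$.

\begin{lemma}\label{lem:tiling}
For $z\in\overline P$, the nondegenerate rectangles $R(z)$ form a tiling $T(z)$ of the
square. The set $P$ is bounded, and the map $z\mapsto T(z)$ is continuous on
$\overline P$ and injective on $P$.
\end{lemma}
\begin{proof}
Let $Q_{x,y}$ be the indicator function of $[x,\infty)\times[y,\infty)$. For $x\leq x'$
and $y\leq y'$, the indicator function of $[x,x')\times[y,y')$ is a signed sum over its
corners:
$$Q_{x,y}-Q_{x',y}-Q_{x,y'}+Q_{x',y'}.$$
Add these expressions over all the rectangles $R(z)$. Two mates are cut out by the same
two walls, so they coincide for every $z$. They carry opposite signs, so they cancel. By
(W3), only the corners of the square survive, and the total is the indicator function of
$[0,1)^2$. Thus the half-open rectangles partition $[0,1)^2$, and $T(z)$ is a tiling.
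Every wall contains a side of a tile, so $P\subset[0,1]^{n-1}$.

The union of the sides of all the $R(z)$, degenerate or not, varies continuously with $z$.
This union is the skeleton of $T(z)$. Indeed, a degenerate $R(z)$ lies in the square and
misses the interior of every tile of $T(z)$, since otherwise the tiling property would
fail at nearby points of $P$. This proves continuity.

Suppose that $T(z)=T(z')$ with $z,z'\in P$. We show that $R(z)=R(z')$ for every $R$, by
induction on the sum of the coordinates of the lower left corner of $R$ in $T$. This corner
is either the origin or the mate of a corner of a tile already treated. In both cases
$R(z)$ and $R(z')$ have the same lower left corner. As they are tiles of one tiling, they
are equal. Hence $z=z'$.
\end{proof}

\begin{lemma}\label{lem:pattern}
If $z\in P$, then $T(z)$ has the same pattern as $T$. If $z\in\partial P$, then $T(z)$ has
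fewer tiles or fewer vertical walls than $T$.
\end{lemma}
\begin{proof}
An equality in (a) destroys a tile, so assume that $z\in\overline P$ satisfies (a)
strictly. By (W1) and (W2), the rows along a wall $w$ of $T$ become rows of tiles of $T(z)$
running from one end to the other of a segment $w(z)$. These segments cover the skeleton of
$T(z)$, and they have two properties.
\begin{itemize}
\item[(i)] If $w(z)$ and $w'(z)$ overlap in an interval, then $w=w'$. For the same side of
some tile then lies in both $w$ and $w'$.
\item[(ii)] If $w$ ends on $u$, then $w(z)$ ends in the interior of $u(z)$. For the two
tiles in (W2) have sides in $u(z)$, which extend in opposite directions from the end of
$w(z)$.
\end{itemize}
The vertical walls of $T(z)$ are formed by joining those vertical segments $v(z)$ that
touch. Suppose that $v(z)$ and $v'(z)$ touch, with $v\neq v'$. By (i) they meet end to end.
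Let $h$ and $h'$ be the walls on which the corresponding ends of $v$ and $v'$ lie. By (ii)
the meeting point is interior to both $h(z)$ and $h'(z)$, so $h=h'$ by (i). Thus one of the
inequalities (b) has become an equality. Conversely, an equality in (b) gives $v(z)$ and
$v'(z)$ a common end.

It follows that for $z\in\partial P$ the number of vertical walls drops, while for $z\in P$
the vertical walls of $T(z)$ are exactly the $v(z)$. In the latter case, (ii) shows that each
inner horizontal segment $h(z)$ is a union of walls of $T(z)$. Both tilings have $n-1$ inner
walls, so by (i) each $h(z)$ is a single wall. The three items in the pattern are now
preserved by the definition of $R(z)$, by (ii), and by (b), respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Any tiling with the pattern of $T$ is of the form $T(z)$, where $z\in P$ lists the positions
of its walls. So by the two lemmas, $z\mapsto T(z)$ is a continuous map on the closed
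$(n-1)$-ball $\overline P$ that takes $P$ bijectively to the set of tilings with this pattern.

List the patterns with $n$ tiles so that the number of vertical walls never decreases. Let
$X_j$ consist of $\TT{n-1}$ and all tilings having one of the first $j$ patterns. For the
$j$th pattern, Lemma~\ref{lem:pattern} shows that $\partial P$ maps into $X_{j-1}$. We
therefore have a continuous bijection
$$X_{j-1}\cup_{\partial P}\overline P\longrightarrow X_j.$$
The source is compact, by induction on $n$ and $j$, and the target is a metric space. Hence
this map is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wedge}}

The space $\TT{1}$ is a point, which is the empty wedge. Let $n\geq2$, and assume that
$\TT{n-1}$ is homotopy equivalent to a finite wedge $B$ of $(n-2)$-spheres.

The inclusion $\TT{n-1}\to\TT{n}$ is null-homotopic. At time $t\in[0,1]$, compress a tiling
into $[t,1]\times[0,1]$ by the map $f_t(x,y)=(t+(1-t)x,\,y)$, and fill the remaining space
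with one new tile. The new skeleton is the image of the old one under $f_t$, together with
the boundary of the square, so it depends continuously on $t$ and on the tiling. At $t=0$
nothing has changed, and at $t=1$ there is a single tile.

The rest is standard. A homotopy equivalence extends over an attached cell, and the attaching
map may be changed by a homotopy \cite[Lemmas 3.6 and 3.7]{milnor}. Apply this to the cells of
Proposition~\ref{prop:cell} one at a time, making each attaching map cellular. The equivalence
$\TT{n-1}\to B$ then extends to an equivalence $\TT{n}\to Y$, where $Y$ is a finite CW complex
of dimension $n-1$ with $(n-2)$-skeleton $B$. For $i\leq n-2$, every map $S^i\to Y$ can be
deformed into $B$, and $B$ contracts in $Y$. So $Y$ is $(n-2)$-connected.

If $n=2$, then $Y$ is a connected graph, hence equivalent to a wedge of circles. If $n\geq3$,
then $H_{n-1}(Y)$ is free, being the top homology group, and by the Hurewicz theorem a basis
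is represented by maps $S^{n-1}\to Y$. Their wedge is a homology isomorphism between simply
connected complexes, and so a homotopy equivalence
\cite[Theorem 4.32 and Corollary 4.33]{hatcher}. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We use the following description of $b_n$ from \cite[Section 3.2]{bgrr}. Form a tree whose
root, at level $1$, has label $(1,1)$, and in which a node labeled $(p,q)$ has children labeled
$$(i,\,q+1)\quad\text{for }1\leq i\leq p,\qquad\text{and}\qquad
(p+j,\,q-j+1)\quad\text{for }1\leq j\leq q.$$
Then level $n$ has $b_n$ nodes. We arrange the patterns into this tree by deleting a corner
tile, an operation familiar from the study of floorplans; see \cite{abp}.

Call a tile \emph{eastern} if it touches the right side of the square. The ends of vertical
walls divide the bottom side of each eastern tile into intervals, which we call \emph{sites}.
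Order the sites from bottom to top, and from right to left within each tile. Label a tiling by
$(p,q)$, where $p$ is the number of sites and $q$ is the number of tiles along the top of the
square. The ordered sites and the label depend only on the pattern, and the one-tile pattern
has label $(1,1)$.

In a tiling with at least two tiles, let $R$ be the upper right tile. Its lower left corner is
mated at the end of an inner wall $w$, and $w$ is either the whole bottom side or the whole
left side of $R$. Remove $R$ and $w$, and prolong the tiles on the other side of $w$ to fill the
gap. The pattern of the result depends only on the original pattern, and we call it the
\emph{parent}. It remains to list the children of a pattern labeled $(p,q)$.

\emph{Children with $w$ horizontal.} Such a child is determined by the number $j$ of tiles
along the underside of $w$, which are the $j$ rightmost tiles along the top of the parent.
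Every $j$ with $1\leq j\leq q$ occurs: shave a thin strip off the tops of these tiles and call
it $R$. All old sites survive and $R$ contributes $j$ new ones, so the label is $(p+j,\,q-j+1)$.

\emph{Children with $w$ vertical.} The lower end of $w$ lies in the interior of a site $\sigma$
of the parent, on the bottom of an eastern tile $A$. The site determines the child. Indeed, the
row along the left of $w$ consists of $A$ and the eastern tiles above it, and $\sigma$ gives the
place of $w$ in the order along the wall on which it ends. If $\sigma$ is the $i$th site, then
the sites of the child are the $i-1$ earlier ones and the right part of $\sigma$. So the label is
$(i,\,q+1)$.

To see that every site $\sigma$ occurs, take a tiling with the parent pattern and a point $s$ in
the interior of $\sigma$. An inner vertical wall to the right of $s$ cannot pass through $A$, so
it lies above $A$ or below $A$. Move those that lie below $A$, together with the right side of the
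square, one unit to the right. An inequality $z_v<z_{v'}$ from (a) or (b) could fail only if $v$
moves and $v'$ does not. But then $v$ is below $A$ and $v'$ is above $A$, so they neither bound a
common tile nor end on a common wall, and there is no such inequality. By
Lemma~\ref{lem:pattern}, applied after rescaling, we have a tiling of $[0,2]\times[0,1]$ with the
same pattern.

In this tiling the line $x=1$ passes through the interior of $\sigma$, and above $\sigma$ it meets
only eastern tiles. Draw $w$ along this line from $\sigma$ to the top, make the region to its right
a single tile $R$, and rescale. This is the required child.

The patterns therefore form the tree described above, with those having $n$ tiles at level $n$. \qed

\end{document}
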